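\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PL}{PL}
\newcommand{\gamind}{\gamma^{\mathrm{ind}}}
\newcommand{\Jtors}{\Jac(\Gamma)_{\mathrm{tors}}}

\begin{document}
\title{A short proof of the tropical Manin--Mumford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richman proved that a metric graph with very general edge lengths has the
Manin--Mumford property in degree $d$ exactly when $d$ is less than its
independent girth. We prove this directly from the definition of linear
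equivalence, by reducing the slopes of a piecewise linear function modulo $n$.
The argument shows that ``very general'' can be replaced by ``linearly
independent over $\QQ$.'' We also give a self-contained proof of Richman's
bounds $3g-3$ and $\binom{3g-3}{d}$ on the number of torsion points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex projective curve of genus at least two, embedded in its
Jacobian, passes through finitely many points of finite order. This was
conjectured by Manin and Mumford and proved by Raynaud~\cite{Ray}.
Richman~\cite{Ric} determined when the same is true of a metric graph with very
general edge lengths, and of its effective divisor classes of any fixed degree.
This note gives a short, elementary proof of that theorem.

\subsection{Statement of results}
Let $\Gamma=(G,\ell)$ be the metric graph obtained from a finite connected graph
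$G$ with edge lengths $\ell\colon E\to\RR_{>0}$. An effective divisor $D$ of
degree $d\geq 1$ determines an Abel--Jacobi map
\[
\iota^{(d)}_D\colon \Gamma^d\to\Jac(\Gamma),\qquad
(p_1,\ldots,p_d)\mapsto[(p_1)+\cdots+(p_d)-D].
\]
Following \cite{Ric}, the \emph{Manin--Mumford condition in degree $d$} asks that
$\iota^{(d)}_D(\Gamma^d)\cap\Jtors$ be finite for all such $D$. The relevant
invariant of $G$ is Richman's \emph{independent girth}
\[
\gamind=\min_{C\text{ a cycle of }G}\bigl(\#C+1-h_0(G\setminus C)\bigr),
\]
where $\#C$ counts the edges of $C$, and $h_0(G\setminus C)$ counts the
components left when these edges are deleted. A statement holds for \emph{very
general} $\ell$ if it holds away from the zero sets of countably many nonzero
polynomials.

\begin{thm}[Generic tropical Manin--Mumford]\label{thm:main}
Let $G$ be a finite connected graph of genus $g\geq1$, and let $d\geq 1$.
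\begin{enumerate}[(a)]
\item If $d\geq\gamind$, then $(G,\ell)$ fails the Manin--Mumford condition in
degree $d$ for every $\ell$.
\item If $d<\gamind$, then $(G,\ell)$ satisfies the Manin--Mumford condition in
degree $d$ whenever the lengths of the edges in each cycle are linearly
independent over $\QQ$.
\end{enumerate}
In particular, the condition holds in degree $d$ for very general $\ell$ if and
only if $d<\gamind$.
\end{thm}

The last sentence is the main theorem of Richman~\cite[Theorem 1.6]{Ric}.
Part (b) is more precise. It confines the exceptional lengths to rational
hyperplanes, whereas \cite[Remark 4.7]{Ric} asks for algebraic independence, or
for the irrationality of certain ratios of Kirchhoff polynomials. For instance,
the square roots of distinct primes are admissible lengths on any graph.

Call $G$ \emph{biconnected} if, as a topological space, it cannot be
disconnected by removing a vertex. Taking $d=1$ gives
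\cite[Theorem 1.3]{Ric}.

\begin{cor}[Degree one]\label{cor:one}
A biconnected graph of genus $g\geq2$ with very general edge lengths satisfies
the Manin--Mumford condition in degree one.
\end{cor}

For completeness we also prove the remaining two theorems in the introduction
of \cite{Ric}, which concern arbitrary edge lengths.

\begin{thm}[Conditional uniform bound]\label{thm:uniform}
Let $\Gamma$ be a metric graph of genus $g\geq2$, and let $D$ be an effective
divisor of degree $d$, where $1\leq d\leq g$. Then
$\iota^{(d)}_D(\Gamma^d)\cap\Jtors$ either is infinite or has at most
$\binom{3g-3}{d}$ elements.
\end{thm}

This contains \cite[Theorems 1.1 and 1.4]{Ric}, because in positive genus the
Manin--Mumford condition in degree $d$ forces $d<\gamind\leq g$, by
Theorem~\ref{thm:main}(a) and \eqref{eq:euler} below.

Here is the idea behind Theorem~\ref{thm:main}. If $nF$ is the divisor of a
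function $f$, then the slopes of $f$ modulo $n$ form a flow on $G$. Unless $F$
is principal, this flow is nonzero all along some cycle. If $F$ is supported on
fewer than $\gamind$ edges, then a second cycle avoids those edges and shares an
edge with the first. The total change of $f$ around the second cycle is zero,
which is a nontrivial integer relation among the edge lengths. For the converse,
we write down a function whose slopes modulo $n$ are the unit flow around a
given cycle.

The whole proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:cycles} and
Propositions~\ref{prop:failure} and~\ref{prop:principal}.
Section~\ref{subsec:uniform} is needed only for Theorem~\ref{thm:uniform}.

\subsection{Previous work}
The only earlier proof of the main theorem that we know is the original
one~\cite{Ric}. To prove finiteness, Richman expresses the slopes of potential
functions through Kirchhoff's spanning tree formulas. An analysis of
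current-active and voltage-active edges singles out a slope, which is shown to
be a nonconstant rational function of $\ell$ by letting an edge length tend to
infinity \cite[Proposition 6.8, Lemmas 6.10--6.13]{Ric}. This is applied to a
covering of the effective classes by cells, supplied by the theorem of Gross,
Shokrieh, and T\'othm\'er\'esz on semibreak divisors~\cite[Theorem A]{GST}. For
the converse, Richman produces infinitely many torsion points in a possibly
larger degree, and then lowers the degree using the polyhedral geometry of the
cells and the realization of the cographic matroid in the
Jacobian~\cite[Proposition 6.7]{Ric}. Our proof of Theorem~\ref{thm:main} needs
none of these steps. It does not use the existence of potential functions, or
the fact that $\Jac(\Gamma)$ is a torus.

We keep two ideas from \cite{Ric}: to compare divisors that lie on the same
edges, and to look for a cycle in the support of a flow. The latter appears
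there for real currents \cite[Lemma 6.11]{Ric}. The correspondence between
$n$-torsion classes and flows modulo $n$ is also known. It follows from the
tropical Abel--Jacobi theorem of Mikhalkin and Zharkov~\cite{MZ}, and for $n=2$
it is explicit in the work of Zharkov~\cite{Zha} and of Jensen and Len~\cite{JL}
on theta characteristics.

The count in Theorem~\ref{thm:uniform} is Richman's \cite[Section 5]{Ric}. Our
only addition to it is a direct proof of the weak form of \cite[Theorem A]{GST}
that it requires (Lemma~\ref{lem:distinct}). The last step of that proof is a
version of Backman's ``Jacob's ladder cascade''~\cite{Bac}. All of these works
are cited for credit only, and no proof below relies on them.

\subsection{Notation}
Graphs may have loops and parallel edges. Each edge carries an orientation,
which we are free to change.

\medskip
\begin{tabular}{ll}
$G=(V,E)$ & a finite connected graph, of genus $g=\#E-\#V+1\geq 1$\\
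$e^-,\ e^+$ & the tail and head of an edge $e$\\
$G\setminus A$ & the graph with vertex set $V$ and edge set $E\setminus A$\\
$h_0,\ h_1$ & the Betti numbers of a graph\\
$\Gamma=(G,\ell)$ & the metric graph with $e$ parametrized by $[0,\ell(e)]$,
 from $e^-$ to $e^+$\\
$\PL_\ZZ(\Gamma)$ & continuous piecewise linear functions $\Gamma\to\RR$ with
 integer slopes\\
$(p)$ & the divisor consisting of the point $p\in\Gamma$
\end{tabular}

\section{Graphs and independent girth}

A \emph{cycle} is a subgraph homeomorphic to a circle, which we identify with
its set of edges. A \emph{bridge} is an edge that lies on no cycle. For
$A\subset E$ put
\[
\rho(A)=\#A+1-h_0(G\setminus A),
\]
so that $\rho(A)\leq\#A$, and $\gamind$ is the least value of $\rho$ on a cycle.
Euler's formula gives
\begin{equation}\label{eq:euler}
h_1(G\setminus A)=g-\rho(A).
\end{equation}

\begin{lem}\label{lem:cycles}
Let $C$ be a cycle of $G$.
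\begin{enumerate}[(a)]
\item There is a set $A\subset C$ with $\#A=\rho(C)$ such that every edge of
$C\setminus A$ is a bridge of $G\setminus A$.
\item If $A\subset E$ and $\#A<\rho(C)$, then some cycle of $G\setminus A$
shares an edge with $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take $A\subset C$ maximal such that $G\setminus A$ is connected. By
maximality the edges of $C\setminus A$ are bridges of $G\setminus A$. Deleting
them gives $h_0(G\setminus C)=1+\#C-\#A$, so $\#A=\rho(C)$.

(b) By \eqref{eq:euler} we have $h_1(G\setminus A)>h_1(G\setminus C)$. The first
homology of a graph is spanned by its cycles, so some cycle of $G\setminus A$
does not lie in $G\setminus C$.
\end{proof}

\section{Divisors on metric graphs}

A \emph{divisor} is a finite integer combination of points of $\Gamma$. Its
\emph{degree} is the sum of its coefficients, and it is \emph{effective} if none
of them is negative. For $f\in\PL_\ZZ(\Gamma)$, the \emph{principal divisor}
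$\Delta(f)$ has as its coefficient at $p$ the sum of the incoming slopes of $f$
at $p$. Equivalently, cut $\Gamma$ into directed segments on which $f$ is
linear. Then a segment from $a$ to $b$, along which $f$ has slope $s$,
contributes $s\cdot(b)-s\cdot(a)$ to $\Delta(f)$.

If $\Delta(f)=0$, then $f$ is constant. Indeed, at a point where $f$ is largest,
the incoming slopes are nonnegative and sum to zero, so they all vanish. The set
of such points is therefore open as well as closed.

We write $D\sim D'$ if $D-D'$ is principal, and $[D]$ for the class of $D$. The
\emph{Jacobian} $\Jac(\Gamma)$ is the group of classes of degree zero. For $D$
effective of degree $d$, the \emph{torsion packet} of $D$ is
\[
\{[D'] : D'\text{ is effective of degree $d$ and $[D'-D]$ has finite order}\}.
\]
Subtracting $[D]$ identifies it with $\iota^{(d)}_D(\Gamma^d)\cap\Jtors$. Thus
the Manin--Mumford condition in degree $d$ says that all torsion packets of
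degree $d$ are finite.

\section{Manin--Mumford conditions for arbitrary edge lengths}

\subsection{Failure of the Manin--Mumford condition}
Each cycle gives rise to explicit torsion points of every large order.

\begin{prop}\label{prop:failure}
Let $C$ be a cycle of $G$ and let $d\geq\rho(C)$. For any edge lengths, there is
an effective divisor $D$ of degree $d$ such that $\iota^{(d)}_D(\Gamma^d)$
contains a point of order exactly $n$ for every sufficiently large $n$.
\end{prop}
\begin{proof}
We may assume $d=\rho(C)$, since
$\iota^{(d)}_D(\Gamma^d)\subset\iota^{(d+1)}_{D+(q)}(\Gamma^{d+1})$ for any
point $q$. Orient the edges of $C$ cyclically, and take $A\subset C$ as in
Lemma~\ref{lem:cycles}(a). Since the edges of $C\setminus A$ lie on no cycle of
$G\setminus A$, there is a continuous function $f$ on the subgraph
$G\setminus A$ of $\Gamma$ with slope $1$ on these edges and slope $0$ on all
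others.

For $e\in A$, let $t_e=f(e^+)-f(e^-)-\ell(e)$. Let $v_e\in[0,\ell(e)]$ be the
endpoint $0$ if $t_e\geq0$, and the endpoint $\ell(e)$ otherwise. For an integer
$n>\max_{e\in A}|t_e|/\ell(e)$, the point $x_e=v_e+t_e/n$ lies in $[0,\ell(e)]$.
Put
\[
D=\sum_{e\in A}(v_e),\qquad D_n=\sum_{e\in A}(x_e).
\]
These divisors are effective of degree $d$, and $D$ does not depend on $n$.

Extend $f$ across each $e\in A$ by giving it slope $1$ along all of $e$, plus an
additional slope $n$ along the segment directed from $v_e$ to $x_e$. The total
change from $e^-$ to $e^+$ is $\ell(e)+t_e=f(e^+)-f(e^-)$, so this defines a
function $f_n\in\PL_\ZZ(\Gamma)$. The contributions to $\Delta(f_n)$ of the
slope $1$ cancel around $C$, leaving
\[
\Delta(f_n)=n(D_n-D).
\]
If also $k(D_n-D)=\Delta(h)$ with $k\in\ZZ$ and $h\in\PL_\ZZ(\Gamma)$, then
$kf_n-nh$ is constant. Comparing slopes on a segment where $f_n$ has slope $1$
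shows that $n$ divides $k$. Hence $[D_n-D]$ has order exactly $n$.
\end{proof}

\subsection{Uniform bounds}\label{subsec:uniform}
If $a,b,a',b'\in[0,\ell(e)]$ are points of one edge $e$, then
\begin{equation}\label{eq:slide}
b-a=b'-a'\qquad\text{implies}\qquad (b)-(a)\sim(b')-(a').
\end{equation}
To see this, superpose slope $1$ on the segment from $a$ to $b$ and slope $-1$
on the segment from $a'$ to $b'$. The total change across $e$ is zero, so the
resulting function extends to $\Gamma$ by a constant.

\begin{lem}\label{lem:distinct}
An effective divisor of degree $d\leq\#E$ is equivalent to $\sum_{e\in A}(x_e)$
for some set $A$ of $d$ distinct edges and some points $x_e\in[0,\ell(e)]$.
\end{lem}
\begin{proof}
By induction on $d$, it suffices to treat a divisor $(p)+\sum_{e\in A}(x_e)$
with $A\neq E$. If $p$ lies on an edge outside $A$, we are done. Otherwise $p$
lies on some $e\in A$. By \eqref{eq:slide}, we may move $p$ and $x_e$ equal
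distances in opposite directions until one of them reaches an end of $e$. So we
may assume that $p$ is a vertex.

For each $e\in A$, charge $\ell(e)-x_e$ for crossing $e$ forwards and $x_e$ for
crossing it backwards. For $v\in V$, let $\phi(v)$ be the least cost of a path
along edges of $A$ from $v$ to an endpoint of an edge outside $A$. Such a path,
possibly with no edges, exists because $G$ is connected. The triangle inequality
gives
\[
y_e:=x_e+\phi(e^-)-\phi(e^+)\in[0,\ell(e)]\qquad\text{for } e\in A.
\]
Now $\phi$ extends to a function in $\PL_\ZZ(\Gamma)$ with slope $1$ on each
segment from $y_e$ to $x_e$ and slope $0$ elsewhere. Hence
$\sum_{e\in A}(x_e)\sim\sum_{e\in A}(y_e)$.

Choose a simple path attaining $\phi(p)$, with vertices $p=v_0,v_1,\ldots,v_k$
and edges $e_1,\ldots,e_k$. Its $i$-th step costs $\phi(v_{i-1})-\phi(v_i)$,
which means that $y_{e_i}$ is the endpoint $v_i$. Thus
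\[
(p)+(y_{e_1})+\cdots+(y_{e_k})=(v_0)+(v_1)+\cdots+(v_k).
\]
Assign $v_{i-1}$ to $e_i$ for each $i$, assign $v_k$ to an incident edge outside
$A$, and leave every other $y_e$ assigned to $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose an edge $e$ joins a vertex $u$ to a vertex of valence one. Every point
of $e$ is equivalent to $u$, and a function $f$ is constant on $e$ exactly when
$\Delta(f)$ has no support on $e\setminus\{u\}$. So removing $e\setminus\{u\}$
does not change the divisor classes or the torsion packets. After repeating
this and then suppressing vertices of valence two, we may assume that all
valences are at least three. Then $3\,\#V\leq2\,\#E$, and so
$d\leq g\leq\#E\leq3g-3$.

Let $P$ be a finite torsion packet of degree $d$, and fix a set $A$ of $d$
edges. By Lemma~\ref{lem:distinct}, it suffices to show that if
$X=\sum_{e\in A}(x_e)$ and $Y=\sum_{e\in A}(y_e)$ have their classes in $P$,
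then $X\sim Y$. For $k\geq1$, let $X_k$ be the sum over $e\in A$ of the points
$y_e+\frac1k(x_e-y_e)\in[0,\ell(e)]$. By \eqref{eq:slide} we have
$k[X_k-Y]=[X-Y]$, so $[X_k]\in P$. As $P$ is finite, a single positive integer
$N$ annihilates all the classes $[X_k-Y]$. Hence $[X-Y]=N[X_N-Y]=0$.
\end{proof}

\section{Manin--Mumford for generic edge lengths}

\subsection{Arbitrary degree}
Finiteness comes from the fact that a nonzero torsion class cannot be supported
on few edges.

\begin{prop}\label{prop:principal}
Suppose the lengths of the edges in each cycle of $G$ are linearly independent
over $\QQ$. Let $A$ be a set of fewer than $\gamind$ edges, and let $F$ be a
divisor supported on the union of $V$ and the edges in $A$. If $nF\sim0$ for
some $n\geq1$, then $F\sim0$.
\end{prop}
\begin{proof}
Write $nF=\Delta(f)$ with $f\in\PL_\ZZ(\Gamma)$. At every point of $\Gamma$, the
incoming slopes of $f$ sum to a multiple of $n$. In particular, the slopes of
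$f$ along any one edge are all congruent modulo $n$. Let $S$ be the set of edges
on which they are not divisible by $n$. If $S$ is empty, then
$f/n\in\PL_\ZZ(\Gamma)$ and $F=\Delta(f/n)$, as required.

Suppose $S$ is nonempty. No vertex has exactly one incoming slope that is
nonzero modulo $n$. So the subgraph formed by $S$ has no vertex of valence one,
and therefore contains a cycle $C$. Since $\#A<\gamind\leq\rho(C)$,
Lemma~\ref{lem:cycles}(b) gives a cycle $C'$ of $G\setminus A$ that shares an
edge with $C$. Orient $C'$ cyclically. The divisor $F$ has no support in the
interior of an edge $e\in C'$, so $f$ has a constant slope $s_e\in\ZZ$ on $e$.
Going once around $C'$ gives
\[
\sum_{e\in C'}s_e\,\ell(e)=0.
\]
The shared edge lies in $S$, so its coefficient $s_e$ is nonzero. This
contradicts the hypothesis on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:failure}, applied to a cycle with
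$\rho(C)=\gamind$.

For part (b), cover $\Gamma^d$ by the finitely many products
$e_1\times\cdots\times e_d$ of closed edges, with repetitions allowed. The
divisors given by two points of one such product differ by a divisor supported
on at most $d<\gamind$ edges. If their classes lie in the same torsion packet,
then they are equal by Proposition~\ref{prop:principal}. So every torsion packet
of degree $d$ is finite.

Finally, the hypothesis on $\ell$ in (b) holds outside the countably many
hyperplanes $\sum_e m_e\ell(e)=0$ with $m\in\ZZ^E\setminus\{0\}$, so it holds
for very general $\ell$. A very general set of lengths is nonempty, since its
complement has measure zero. Thus (a) and (b) give the last assertion.
\end{proof}

\begin{rmk}
The difference of any two effective divisors of degree $d$ is supported on at
most $2d$ edges. So if $2d<\gamind$ and the lengths are as in
Proposition~\ref{prop:principal}, then every torsion packet of degree $d$
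consists of a single class.
\end{rmk}

\subsection{Degree one}
It remains to relate biconnectedness to independent girth.

\begin{proof}[Proof of Corollary~\ref{cor:one}]
By Theorem~\ref{thm:main}, it suffices to show that $\gamind\geq2$. Suppose a
cycle $C$ has $\rho(C)\leq1$, that is, $h_0(G\setminus C)\geq\#C$. As $G$ is
connected, every component of $G\setminus C$ contains one of the $\#C$ vertices
of $C$, and hence contains exactly one. Since $g\geq2$, some component $H$ has
an edge. Removing the vertex that $H$ shares with $C$ separates the rest of $H$
from the rest of $C$, so $G$ is not biconnected.
\end{proof}

\begin{eg}
Let $G$ consist of two vertices $u,v$ joined by three edges, of lengths $a,b,c$.
Every cycle has $\rho(C)=2$, so $\gamind=2$. By Theorem~\ref{thm:main}(b), the
Manin--Mumford condition holds in degree one as soon as $a/b$, $a/c$, and $b/c$
are irrational. This agrees with the computation in \cite[Example 6.1]{Ric}.

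In degree two, fix $n\geq2$. Let $x$ be the point of the first edge that is
$a/n$ away from $v$ along that edge, and let $y$ be the point of the second edge
that is $b/n$ away from $u$ along that edge. The proof of
Proposition~\ref{prop:failure} shows that $[(x)+(y)-(u)-(v)]$ has order exactly
$n$, whatever the values of $a,b,c$.
\end{eg}

\end{document}
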